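\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algpseudocode}

\newtheorem{ass}{Assumption}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\CRr}{\mathtt{CR}_{\rm rand}}
\newcommand{\CRd}{\mathtt{CR}_{\rm det}}
\newcommand{\opt}{\mathtt{OPT}}
\newcommand{\alg}{\mathtt{ALG}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}

\title{The Online Knapsack Problem with Departures\\ and Arbitrary Item Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the online knapsack problem with departures, arriving items ask for capacity in one of several knapsacks during an interval of time. Sun et al.\ gave an $O(\ln(\alpha\theta))$-competitive algorithm, where $\alpha$ and $\theta$ are the duration and value density ratios, provided that each item uses at most a fraction $\varepsilon=O(1/\ln(\alpha\theta))$ of a knapsack. We remove this restriction with a randomized algorithm, and we show that the optimal ratio is $(2+\Theta(\varepsilon)+o(1))\ln(\alpha\theta)$ for all $\varepsilon\in(0,1]$. The optimal leading constant for small items is therefore $2$, twice the known constant for jobs that start on arrival. We also determine the optimal deterministic ratio up to an absolute constant factor for every $\alpha$, $\theta$ and $\varepsilon$. Finally, for sufficiently small items and $\theta\ge\ln^2\alpha$, we identify the second-order term: the optimal ratio is $2\ln(\alpha\theta)+(1+o(1))\ln\ln\alpha$ as $\alpha\to\infty$.
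\end{abstract}

\section{Problem Statement}

We work with the online knapsack problem with departures (\texttt{OKD}) of Sun et al.~\cite{sun}. There are $K$ knapsacks with capacities $C_1,\dots,C_K$, and time is divided into slots $1,\dots,T$. Items are revealed one at a time, and their number is unknown. Item $n$ comes with an \emph{option} $(n,k)$ for each knapsack $k$. The option has a size $w_{nk}>0$, a value $v_{nk}$, and an interval $\calt_{nk}$ of $d_{nk}$ consecutive slots. As in~\cite{sun}, this interval may begin later than the arrival of the item.

Before seeing the next item, an online algorithm must either admit one option or decline the item, and it cannot revise the decision. It is compared with the offline optimum
\begin{align*}
\opt=\max_{x_{nk}\in\{0,1\}}\quad&\sum\nolimits_{n,k}v_{nk}x_{nk}\\
{\rm s.t.}\quad&\sum\nolimits_{n:\,t\in\calt_{nk}}w_{nk}x_{nk}\le C_k\quad\forall k,t,
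\qquad \sum\nolimits_k x_{nk}\le1\quad\forall n.
\end{align*}
We keep the first two assumptions of~\cite{sun}.

\begin{ass}[Value density]\label{ass:v}
Every option satisfies $1\le v_{nk}/(w_{nk}d_{nk})\le\theta$.
\end{ass}
\begin{ass}[Duration]\label{ass:d}
There are positive integers $D_k$ such that every option satisfies $D_k\le d_{nk}\le\alpha D_k$.
\end{ass}

Item sizes are described by a parameter $\varepsilon\in(0,1]$ with $w_{nk}\le\varepsilon C_k$. The case $\varepsilon=1$ allows every item that fits in an empty knapsack. Throughout, $U=\alpha\theta$, and all constants hidden in asymptotic notation are absolute.

The algorithm knows $\alpha,\theta,\varepsilon$ and the \emph{setup} $(K,T,\{C_k,D_k\}_k)$. Its competitive ratio is the supremum of $\opt/\E[\alg]$ over instances fixed in advance, where $\alg$ is the value it admits. Let $\CRr=\CRr(\alpha,\theta,\varepsilon)$ be the supremum over setups of the best ratio of a randomized algorithm. Define $\CRd\ge\CRr$ in the same way for deterministic algorithms. The main theorem of~\cite{sun} gives the ratio $O(\ln U)$ when $\varepsilon=O(1/\ln U)$, and it is accompanied by an $\Omega(\ln U)$ lower bound. We aim to find both ratios over the whole range of $\varepsilon$.

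\section{Algorithms \& Main Results}

All our algorithms are built on the price-based selection rule in Algorithm~\ref{alg:ps}. It gives each option a weight $b_{nk}>0$ and a nonempty set $\calg_{nk}$ of integer \emph{checkpoints}. Unless stated otherwise,
\begin{equation}\label{eq:default}
b_{nk}=w_{nk}/C_k,\qquad \calg_{nk}=\{g: gD_k\in\calt_{nk}\}.
\end{equation}
We write $W_k=C_kD_k$ and call $u_{nk}=v_{nk}/(W_kb_{nk})$ the \emph{unit value} of the option. Subscripts are dropped when they are clear. Our basic price update, with parameters $\lambda,\eta>0$, is
\begin{equation}\label{eq:mult}
p_{kg}\leftarrow p_{kg}+\lambda b_{nk}(p_{kg}+\eta).
\end{equation}

\begin{algorithm}[ht]
\caption{Price-based Selection}\label{alg:ps}
\begin{algorithmic}[1]
\State \textbf{input:} weights, checkpoints, and a rule for raising prices;
\State \textbf{initialization:} $p_{kg}=0$ for all $k,g$;
\For{each item $n$}
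\State compute $\Phi_{nk}=W_kb_{nk}\sum_{g\in\calg_{nk}}p_{kg}$ for each of its options;
\If{some option has $v_{nk}\ge\Phi_{nk}$}
\State select an option $(n,k)$ that maximizes $v_{nk}-\Phi_{nk}$;
\State raise $p_{kg}$ for every $g\in\calg_{nk}$.
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

The deterministic algorithms admit every selected option. The randomized algorithm lets the selected options overfill the knapsacks, splits them online into feasible sets called \emph{colors}, and admits one random color. To define it, put $\varepsilon'=\min\{\varepsilon,1/4\}$ and divide the options into the following classes. If $\varepsilon\le1/4$, only the first class is used.
\begin{center}
\begin{tabular}{lccccc}
\toprule
class & $w/C$ & weight $b$ & weight bound $\bar b$ & height $h$ & colors per level\\
\midrule
small & $(0,\varepsilon']$ & $w/C$ & $\varepsilon'$ & $1/2-\varepsilon'$ & 1\\
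medium & $(1/4,1/2]$ & $1/3$ & $1/3$ & $1/3$ & 1\\
large & $(1/2,1]$ & $1$ & $1$ & $1$ & 3\\
\bottomrule
\end{tabular}
\end{center}
With $\eta=1/\ln(eU)$, a class has levels $1,\dots,J$, where
\begin{equation}\label{eq:J}
J=\left\lceil\frac{\bar b}{h}\left(1+\frac{\ln(1+2U/\eta)}{\ln(1+\bar b)}\right)\right\rceil .
\end{equation}
Each level of each class has its own colors.

\begin{algorithm}[ht]
\caption{Admission of a Random Color}\label{alg:rand}
\begin{algorithmic}[1]
\State \textbf{initialization:} draw one color uniformly from the colors of all classes and levels;
\State run Algorithm~\ref{alg:ps} on the options in its class, using \eqref{eq:mult} with $\lambda=1$, $\eta=1/\ln(eU)$;
\For{each option $(n,k)$, at the moment it is selected}
\State give it the least level $j\ge1$ such that, at every $g\in\calg_{nk}$, the selected options of knapsack $k$ with level at most $j$, including $(n,k)$, have total weight at most $jh$;\label{line:level}
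\State give it the color of level $j$; in the large class, use the first color of level $j$ that is not held by an option of knapsack $k$ whose interval meets $\calt_{nk}$;
\State admit it if and only if it has the drawn color.
\EndFor
\end{algorithmic}
\end{algorithm}

Two steps could each cost a factor of two: passing from checkpoints to all slots, and coloring online. Line~\ref{line:level} inspects only checkpoints, and this lets us pay the factor once.

\begin{thm}\label{thm:rand}
Under Assumptions~\ref{ass:v} and~\ref{ass:d}, Algorithm~\ref{alg:rand} never violates a capacity, and
\[
\CRr\le c(\varepsilon)\bigl(\ln U+\ln\ln(eU)\bigr)+O(1),\qquad
c(\varepsilon)=\begin{cases}2+10\varepsilon,&\varepsilon\le1/4,\\ 13,&1/4<\varepsilon\le1.\end{cases}
\]
\end{thm}

\begin{thm}\label{thm:lb}
Let $a=\lceil1/\varepsilon-1/2\rceil$. For all $\alpha,\theta\ge1$ and $\varepsilon\in(0,1]$, even with one knapsack,
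\[
\CRr\ge(2+1/a)\ln U\ge(2+2\varepsilon/3)\ln U .
\]
\end{thm}

Together these give $\CRr=\Theta(1+\ln U)$ with no restriction on sizes. More precisely, $\CRr=(2+\Theta(\varepsilon)+o(1))\ln U$ as $U\to\infty$, so the leading constant is $2$ if and only if $\varepsilon\to0$.

For deterministic algorithms and $\varepsilon<1$, write $1/\varepsilon-1=m+\sigma$ with $m$ an integer and $0\le\sigma<1$. Let $\Lambda:[1,\infty)\to[0,\infty)$ be the inverse of
\[
F(\lambda)=(1+\varepsilon\lambda)^m(1+\sigma\varepsilon\lambda).
\]

\begin{thm}\label{thm:det}
For all $\alpha,\theta\ge1$ and $\varepsilon\in(0,1)$,
\[
\tfrac14\Lambda(1+U)\le\CRd\le10\,\Lambda(1+U).
\]
For $\varepsilon=1$, $\CRd=\infty$. If $U\to\infty$ and $\varepsilon\ln U\to0$, then $\CRd=(2+o(1))\ln U$.
\end{thm}

For example, $\CRd=\Theta\bigl(B((1+U)^{1/(B-1)}-1)\bigr)$ when $1/\varepsilon$ is an integer $B\ge2$. In general $(1+\varepsilon\lambda)^{1/\varepsilon-1}\le F(\lambda)\le(1+\varepsilon\lambda)^{1/\varepsilon}$, and hence
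\begin{equation}\label{eq:Lambda}
\ln x\le\frac{x^\varepsilon-1}{\varepsilon}\le\Lambda(x)\le\frac{x^{\varepsilon/(1-\varepsilon)}-1}{\varepsilon}.
\end{equation}
Thus a deterministic ratio $O(\ln U)$ is possible exactly in the range $\varepsilon=O(1/\ln U)$ of~\cite{sun}, and Theorem~\ref{thm:rand} needs its randomization. Our last result shows that a doubly logarithmic term is unavoidable.

\begin{thm}\label{thm:second}
Let $A=\max\{3,\min\{\ln\alpha,\sqrt\theta\}\}$. There is an absolute constant $c>0$ such that, for $\varepsilon\le c/\ln^2(eU)$,
\[
2\ln U+\ln A-2\ln\ln A-O(1)\le\CRr\le\CRd\le2\ln U+\ln\ln(e\alpha)+O(1).
\]
The lower bound holds for every $\varepsilon$.
\end{thm}

For $\theta\ge\ln^2\alpha$ and $\alpha\to\infty$, both sides equal $2\ln U+(1+o(1))\ln\ln\alpha$. We do not determine the second-order term for smaller $\theta$, or the exact leading constant for fixed $\varepsilon$. For $\varepsilon=1$ our bounds on that constant are $3$ and $13$.

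\paragraph{Earlier work.}
The model of~\cite{sun} was studied further, by the primal--dual method, in~\cite{amidu}. The closest sharp results concern unit-size jobs that start on arrival, with capacities tending to infinity. There, Ekbatani et al.~\cite{ekbatani} obtain $\ln U+O(\ln\ln U)$ with an optimal leading term, and Chen et al.~\cite{chen} refine the bound and allow drifting rewards. Theorem~\ref{thm:lb} shows that this guarantee cannot extend to \texttt{OKD}. Its instances use advance booking and a large minimum duration $D_k$. For one pool with any number of units, Nekouyan et al.~\cite{nekouyan} give randomized algorithms when either durations or value densities are identical. Choosing a random class for each parameter~\cite{abfr} handles large requests, but it pays a product of logarithms.

Several of our tools are borrowed. Exponential prices go back to Awerbuch, Azar and Plotkin~\cite{aap}, who also showed that large requests force polynomial deterministic ratios. Lemma~\ref{lem:dual} is a standard primal--dual estimate~\cite{bn}, and periodic inspection times and a small offset $\eta$ appear in~\cite{ekbatani}. The levels are those of Kierstead and Trotter~\cite{kt}, with size classes as in interval coloring with bandwidth~\cite{afln}. A deterministic filter followed by random selection is used in~\cite{lmpr,ehr}. The hidden thresholds in Section~\ref{sec:game} are in the spirit of the stacking construction of~\cite{bhs}.

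\section{Proofs of the Upper Bounds}

Under \eqref{eq:default}, the two assumptions give
\begin{equation}\label{eq:basic}
1\le|\calg|\le2d/D\le2\alpha,\qquad 1\le d/D\le u\le U.
\end{equation}
For any weights and checkpoints, an option is selected only if the current prices satisfy
\begin{equation}\label{eq:sel}
\sum\nolimits_{g\in\calg}p_g\le u.
\end{equation}
Let $V$ be the total selected value, and let $Q=\sum_{k,g}W_kp_{kg}$ at the end of the run.

\begin{lem}\label{lem:dual}
Let $\mathcal O$ be a set of options given to Algorithm~\ref{alg:ps}, at most one per item, with total weight at most $\kappa$ at each checkpoint of each knapsack. Its value satisfies
\begin{equation}\label{eq:dual}
v(\mathcal O)\le\sum\nolimits_{\rm selected}(v-\Phi)+\kappa Q .
\end{equation}
If \eqref{eq:mult} is used with $\kappa\lambda\ge1$, and all options have $|\calg|\le4u$, then $v(\mathcal O)\le\kappa\lambda(1+4\eta)V$.
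\end{lem}

\begin{proof}
For $(n,k)\in\mathcal O$, the surplus $v_{nk}-\Phi_{nk}$ is at most that of the option selected for $n$, and it is negative if none is selected. Selected options have nonnegative surplus. Prices only rise, so $\sum_{\mathcal O}\Phi_{nk}\le\kappa Q$. This proves \eqref{eq:dual}.

Under \eqref{eq:mult}, a selection contributes $\lambda(\Phi+\eta Wb|\calg|)\le\lambda(\Phi+4\eta v)$ to $Q$. Combining this with $v-\Phi\le\kappa\lambda(v-\Phi)$ gives the second claim.
\end{proof}

We will also use that, under \eqref{eq:mult},
\begin{equation}\label{eq:prod}
1+p_{kg}/\eta=\prod(1+\lambda b),
\end{equation}
where the product is over the options of knapsack $k$ selected so far that have $g$ as a checkpoint.

\subsection{Proof of Theorem~\ref{thm:rand}}

Fix a class and a knapsack. The ratio $(w/C)/b$ lies in $[1/2,3/2]$, so \eqref{eq:basic} gives $|\calg|\le4u$ and $u\le2U$.

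\emph{Number of levels.} Just before the last selection at a checkpoint, the product \eqref{eq:prod} is at most $1+2U/\eta$, by \eqref{eq:sel}. Also $\ln(1+b)\ge(b/\bar b)\ln(1+\bar b)$. By \eqref{eq:J}, the total selected weight at that checkpoint is at most $Jh$. Every selected option therefore receives a level at most $J$.

\emph{Feasibility.} We claim that an option of level $j$ and weight $b$ has a checkpoint, called its \emph{witness}, at which the final weight of level $j$ is less than $h+b$. If $j=1$, any checkpoint works, since the weight of level $1$ never exceeds $h$. If $j>1$, the option failed the test for level $j-1$ at some checkpoint $g$. The levels below $j$ then had weight more than $(j-1)h-b$ at $g$. The last option of level $j$ that contains $g$ is this option or a later one, and it passed the test for level $j$. So the weight of level $j$ at $g$ is less than $jh-((j-1)h-b)=h+b$, as claimed.

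Identify a witness $g$ with the slot $gD$. For any slot $t$, take the nearest witnesses of level $j$ at or before $t$ and at or after $t$, where they exist. An interval of level $j$ that contains $t$ also contains its own witness, so it contains one of these two. We apply this to each class.
\begin{itemize}
\item In the small class, level $j$ uses at most a fraction $2(h+\varepsilon')=1$ of the capacity at $t$.
\item In the other classes all weights equal $h$, so a witness lies in only one interval of its level. At most two intervals of level $j$ contain $t$. Two medium options always fit.
\item In the large class, the witnesses also show that no interval contains another of the same level. An interval that meets $\calt$ and has its level must therefore contain the first or last slot of $\calt$. There are at most two such intervals, so one of the three colors is available, and intervals of equal color are disjoint.
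\end{itemize}

\emph{Value.} In any slot of a knapsack, an optimal solution holds at most three medium options and at most one large option. Hence Lemma~\ref{lem:dual} applies with $\kappa=1$ to its part in each class. The values $V$ of the runs on the separate classes sum to at least $\opt/(1+4\eta)$. These runs and their colorings are deterministic. If $M$ is the total number of colors, then
\[
\opt\le(1+4\eta)M\,\E[\alg].
\]
Since $\bar b\le h$, \eqref{eq:J} gives $M\le c'\ln(1+2U/\eta)+10$. For $\varepsilon\le1/4$ we can take
\[
c'=\frac{\varepsilon}{(1/2-\varepsilon)\ln(1+\varepsilon)}\le\frac{2+\varepsilon}{1-2\varepsilon}\le2+10\varepsilon,
\]
and otherwise $c'=1/\ln\frac54+1/\ln\frac43+3/\ln2<13$. Finally, $\ln(1+2U/\eta)\le\ln U+\ln\ln(eU)+\ln3$, and $\eta$ times this quantity is $O(1)$. \qed

\subsection{The upper bounds in Theorem~\ref{thm:det}}

Keep $b=w/C$, but let $\calg$ consist of all $g$ for which the block $\{gD,\dots,(g+1)D-1\}$ meets $\calt$. Then $|\calg|\le d/D+2\le3u$ and $u\le U$. An interval of at least $D$ slots that meets a block contains the first or last slot of the block. A feasible solution thus has weight at most $\kappa=2$ at each checkpoint.

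For $\eta\le1$, use \eqref{eq:mult} with $\lambda=\Lambda(1+U/\eta)\ge\ln2>1/2$, and admit every selected option. Over weights in $[0,\varepsilon]$ with sum $1-\varepsilon=(m+\sigma)\varepsilon$, the concave function $\sum_i\ln(1+\lambda b_i)$ is minimized at a vertex, where it equals $\ln F(\lambda)$. So once the weight at a checkpoint exceeds $1-\varepsilon$, \eqref{eq:prod} gives $p_g>U$, and \eqref{eq:sel} prevents further selections there. The weight never exceeds $1$, and the algorithm is feasible.

By Lemma~\ref{lem:dual}, its ratio is at most $2(1+4\eta)\Lambda(1+U/\eta)$. Taking $\eta=1$ gives $10\Lambda(1+U)$. If $U\to\infty$ and $\varepsilon\ln U\to0$, taking $\eta=1/\ln U$ gives $(2+o(1))\ln U$ by \eqref{eq:Lambda}. \qed

\subsection{The upper bound in Theorem~\ref{thm:second}}

Use \eqref{eq:default}. Put $L=\ln(e\alpha)$, $\eta=1/(8L)$ and $R=2\ln U+\ln L+c_0$, where $c_0\ge4$ is an absolute constant chosen below. For small enough $c$ we have $\varepsilon\le R^{-2}$, so each option has $y:=Rb\le1/R\le1/4$. Admit every selected option, and update its checkpoints by
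\[
p_g\leftarrow p_g+yf_g,\qquad f_g=\Bigl(1-\frac su\Bigr)p_g+s_g,\qquad
s_g=\eta+\frac1{8|\calg|}+\frac{\mathbf 1[g=\min\calg]}{8},
\]
where $s=\sum_{g\in\calg}s_g=\eta|\calg|+1/4\le u/2$. By \eqref{eq:sel}, $\sum_gf_g\le u$, so a selection contributes at most $Wyu=Rv$ to $Q$. Now \eqref{eq:dual} with $\kappa=1$ gives $\opt\le(R+1)V$.

It remains to prove feasibility. Fix a checkpoint $g$ and divide its updates according to the price $p$ just before the update.

\emph{Updates with $p<1/4$.} Since $|\calg|\le2u$,
\[
f_g\ge p-2\eta p-\frac p{4u}+\eta+\frac1{16u}\ge(1-2\eta)(p+\eta).
\]
Thus $\ln(p+\eta)$ rises by at least $(1-2\eta)y/(1+1/R)$. It starts at $\ln\eta$ and is negative before the last such update. The sum of $y$ over these updates is therefore at most
\[
(1+1/R)\frac{\ln(1/\eta)}{1-2\eta}+\frac14\le(1+1/R)(\ln L+O(1)).
\]
Those with $g=\min\calg$ raise $p$ by at least $y/8$ each, so their sum of $y$ is at most $9/4$.

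\emph{Updates with $p\ge1/4$.} Here $\max\{1,p\}\le u\le U$, and \eqref{eq:basic} gives
\[
s/u\le\beta(p):=2\eta\min\{1,\alpha/p\}+\tfrac14\min\{1,1/p\}\le\tfrac12 .
\]
As $s_g\le3/8$, the new price $p'$ satisfies $(1+(1-\beta(p))y)p\le p'\le2p$. Also $\beta(p)\le2\beta(x)$ for $x\in[p,2p]$. Hence
\[
y\le(1+1/R)(1+2\beta(p))\ln\frac{p'}p\le(1+1/R)\int_p^{p'}(1+4\beta(x))\frac{dx}x .
\]
We have $\int_{1/4}^\infty\beta(x)\,dx/x=2\eta(1+\ln(4\alpha))+(1+\ln4)/4=O(1)$, and $p'\le2U$. So the sum of $y$ over these updates is at most $(1+1/R)(\ln U+O(1))$.

Now let $gD\le t<(g+1)D$. An option that contains slot $t$ either has $g\in\calg$ or has $\min\calg=g+1$. The sum of $y$ over admitted options containing $t$ is thus at most $(1+1/R)(2\ln U+\ln L+c_1)$, where $c_1$ is absolute and independent of $c_0$. With $c_0=\max\{4,c_1+1\}$, this is at most $(1+1/R)(R-1)<R$. Since $y=Rw/C$, the capacity is respected. \qed

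\section{Proofs of the Lower Bounds}

All instances in this section have one knapsack of capacity $1$, and all items arrive before the earliest requested slot. We divide values by $D$, so an item of size $w$ and unit value $u$ is worth $wu$.

\subsection{The lower bound in Theorem~\ref{thm:det}}

We use items that share a common slot. Their unit values can be anywhere in $[1,U_D]$, where $U_D=\theta\lfloor\alpha D\rfloor/D$ tends to $U$ as $D\to\infty$. A deterministic algorithm with finite ratio must admit the first item. If $\varepsilon>1/2$, offer sizes $1-\varepsilon+\delta$ and then $\varepsilon$, both with $u=1$, and let $\delta\to0$. This gives $\CRd\ge\varepsilon/(1-\varepsilon)$, which is infinite for $\varepsilon=1$. Since also $\CRd\ge1$, for all $\varepsilon<1$ we have
\begin{equation}\label{eq:easy}
\CRd\ge\frac1{2(1-\varepsilon)}.
\end{equation}

Next, take an $R$-competitive algorithm and put $\lambda=2R$. First offer an item of size $\sigma\varepsilon+\delta\le\varepsilon$ with $u=1$. Then repeat the following step while $y:=1+\lambda\,\alg\le U_D$. Offer up to $\lfloor1/\varepsilon\rfloor$ items of size $\varepsilon$ and unit value $y$, stopping at the first admission. These items fit together and are worth at least $y/2>R\,\alg$, so one must be admitted. This multiplies $y$ by $1+\lambda\varepsilon$.

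After $m$ steps the load exceeds $1-\varepsilon$, so no further step can be completed. Hence $(1+\lambda(\sigma\varepsilon+\delta))(1+\lambda\varepsilon)^m>U_D$. Letting $\delta\to0$ and $D\to\infty$ gives $\CRd\ge\Lambda(U)/2$.

The function $F$ is convex, with $F(0)=1$ and $F'(0)=1-\varepsilon$. Therefore $\Lambda(x)/(x-1)$ is nonincreasing and at most $1/(1-\varepsilon)$. For $U\ge2$ this gives $\Lambda(1+U)\le2\Lambda(U)\le4\CRd$. For $U<2$ it gives $\Lambda(1+U)\le2/(1-\varepsilon)\le4\CRd$, by \eqref{eq:easy}. The lower bound in the last statement of the theorem follows from Theorem~\ref{thm:lb}. \qed

\subsection{Reduction to a fractional game}\label{sec:game}

A \emph{request} is a triple $(t,d,u)$ with an integer \emph{center} $t$, a rational $d\in[1,\alpha]$, and a \emph{value} $u\in[d,\theta d]$. Its \emph{span} is $[t-d,t+d]$. A deterministic player answers each request online with two masses $y^-,y^+\ge0$. The player gains $u(y^-+y^+)$, adds load $y^-$ to the integers in $(t-d,t]$, and adds load $y^+$ to the integers in $[t,t+d)$. In particular, both masses load the center.

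The \emph{benchmark} of a request sequence is the maximum of $2\sum u$ over sets of its requests with pairwise disjoint spans. A strategy is \emph{$R$-good} for a family of sequences if, after every prefix of every sequence, all loads are at most $R$ and the gain is at least the benchmark.

\begin{lem}\label{lem:game}
Let $a=\lceil1/\varepsilon-1/2\rceil$. If $\CRr<(1+\frac1{2a})R$, then every finite family of finite request sequences has an $R$-good strategy.
\end{lem}

\begin{proof}
Put $q=2a+1\ge2/\varepsilon$ and fix $\rho$ with $\CRr<\rho<qR/(2a)$. Choose a rational $\delta\in(0,1/(q+1))$ that is smaller than every positive distance between points that are integers or endpoints of spans in the family. We will shrink $\delta$ further at the end.

\emph{Hidden thresholds.} A \emph{window} is an interval $(\ell,r)$, initially $(0,1)$, with two operations. A \emph{read} returns $\ell$. A \emph{probe} returns $x=(\ell+r)/2$ and then tosses an independent coin. With probability $\delta$ the probe is \emph{lucky}, and the window becomes $(x,r)$. Otherwise it becomes $(\ell,x)$. If $\xi$ lies in the final window, then all reads are below $\xi$ and all unlucky probes are above $\xi$. A lucky probe is at most every later read. We use one window for times and another for sizes.

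\emph{The items.} A \emph{single} has size $(1+a\delta x)/q$, where $x$ is a fresh probe of the size window. A \emph{double} has size $(2-\delta\ell)/q$, where $\ell$ is a fresh read of that window. Both sizes are at most $2/q\le\varepsilon$. We say that their \emph{nominal sizes} are $1$ and $2$.

Replace each request $(t,d,u)$ by a left block followed by a right block. Each block consists of $M$ singles followed by $M$ doubles, all with value density $u/d$. Here $M\ge a$ is chosen below. An item of the left block asks for $[t-d+\delta x,t+\delta x)$, where $x$ is a fresh probe of the time window. An item of the right block asks for $[t+\delta\ell,t+d+\delta\ell)$, where $\ell$ is a fresh read of that window.

Only finitely many endpoints can occur, and all are rational. After a translation and multiplication by a common denominator $D$, all outcomes are valid instances of one setup, and the items of $(t,d,u)$ have unit value $u$. Fix a $\rho$-competitive algorithm for this setup. The random instance does not depend on the algorithm's choices.

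\emph{The strategy.} Call an item \emph{ordinary} if none of its probes is lucky. Let $y^-$ be $R/(2a)$ times the expected nominal size of the admitted ordinary items of the left block. Define $y^+$ in the same way from the right block. These numbers depend only on the requests so far, so they define a deterministic online strategy.

\emph{Loads.} Suppose that $i$ ordinary singles and $j$ ordinary doubles fit together. If $i+2j\ge q+1$, their size is at least $(q+1)(1-\delta)/q>1$. If $i+2j=q$, then $i\ge1$ and $j\le a$. For $\xi$ in the final size window, their size then exceeds $(q+a\delta\xi-a\delta\xi)/q=1$. Hence $i+2j\le2a$.

Let $\xi'$ lie in the final time window, and let $t'$ be an integer. By the choice of $\delta$, every ordinary item in a block whose mass loads $t'$ contains the time $t'+\delta\xi'$. Those that are admitted thus have total nominal size at most $2a$. So the load at $t'$ is at most $R$.

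\emph{Gain.} Take $M$ so large that, for each request, the following holds with probability at least $1-\delta$. The left block contains a single with both probes lucky and $a$ doubles with lucky time probes, and the right block contains a single with a lucky size probe. Take these items together with $a$ doubles of the right block. The chosen items of each block have total size in $[1-\delta,1]$, because the doubles come after the single. The chosen left items end no later than the right items begin. Items from requests with disjoint spans do not overlap. So $\E[\opt]$ is at least $(1-\delta)^2$ times the benchmark.

The decision on an item is independent of the coins of its own probes, of which there are at most two. The admitted ordinary items therefore have expected value at least $(1-2\delta)\E[\alg]\ge(1-2\delta)\E[\opt]/\rho$. The size of an item is at most $(1+a\delta)/q$ times its nominal size. On every prefix, the gain is thus at least
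\[
\frac{qR}{2a\rho}\cdot\frac{(1-2\delta)(1-\delta)^2}{1+a\delta}
\]
times the benchmark. This factor exceeds $1$ for small $\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lb}}

Assume $U>1$ and put $N=\lceil U\rceil-1$. The harmonic number $H_N$ is at least $\ln U$. The \emph{main sequence} has rounds $u=1,\dots,N$, and round $u$ contains one request $(0,d,u)$. We take $d=u$ if $u\le\alpha$. Otherwise we take any rational $d\in[\max\{1,u/\theta\},\alpha]$, which exists because $u<U$.

Fix an $R$-good strategy. After round $u$, let $z_u$ be its load at $0$ and let $2u+S_u$ be its gain. Then $S_u\ge0$, $S_0=z_0=0$, and $u(z_u-z_{u-1})=2+S_u-S_{u-1}$. Summation by parts gives, for $i<j$,
\begin{equation}\label{eq:abel}
z_j-z_i=2(H_j-H_i)+\frac{S_j}j-\frac{S_i}{i+1}+\sum_{u=i+1}^{j-1}\frac{S_u}{u(u+1)}.
\end{equation}
Hence $R\ge z_N\ge2H_N\ge2\ln U$, and Lemma~\ref{lem:game} gives $\CRr\ge(2+1/a)\ln U$. Finally, $a<1/\varepsilon+1/2\le3/(2\varepsilon)$. \qed

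\subsection{The lower bound in Theorem~\ref{thm:second}}

By Theorem~\ref{thm:lb}, we may assume that $A$ exceeds a large absolute constant. Then $\alpha\ge e^A$ and $\theta\ge A^2$. The idea is that the main sequence also loads points away from $0$. We stop it when the surplus $S_u$ is small, and start again at those points. Put
\[
B=\lfloor A/(4\ln^2A)\rfloor,\qquad J=\lfloor A/(2\ln A)\rfloor\ge A/(4\ln A),
\]
so that $(2B)^J\le e^{A/2}\le\sqrt\alpha<N$.

\emph{First stage.} For each $X\in\{(2B)^j:0\le j<J\}$, call the rounds $X\le u<2BX$ of the main sequence an \emph{epoch}. To each of its rounds with $u\ge BX$, add a \emph{short request} $(0,X,u)$. This is a valid request, since $2B\le\theta$. All requests of round $u$ still have center $0$ and value $u$, so \eqref{eq:abel} remains true.

Our family consists of this sequence and all of the finitely many continuations of its prefixes that can arise below. Fix an $R$-good strategy for the family and write $R=2H_N+E$. By Lemma~\ref{lem:game}, it suffices to show that $E\ge\ln B-O(1)$. We may assume that $E\le\ln A$.

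By \eqref{eq:abel}, $\sum_{u=1}^{N-1}S_u/(u(u+1))\le E$. Some epoch therefore contributes at most $E/J\le1/B$ to this sum. Fix its parameter $X$. Since $\sum_{u=Y}^{2Y-1}1/(u(u+1))=1/(2Y)$, there are rounds
\[
i\in[5X,10X)\ \text{ with }S_i\le10X/B,\qquad
\tau\in[BX,2BX)\ \text{ with }S_\tau\le2X .
\]
Rounds $i+1,\dots,BX-1$ contain only requests $(0,u,u)$ with $u>5X$. By \eqref{eq:abel}, their total mass is at least $2\ln(B/10)-1$. At least half of it is on one side of $0$. We assume that this is the right side, and otherwise reflect what follows. Each of the $X$ points
\[
2X+3,\ 2X+6,\ \dots,\ 5X
\]
then has load at least $\ln B-3$. Stop the first stage after round $\tau$, when the gain is at most $2\tau+2X$.

\emph{Second stage.} Rank these $X$ points uniformly at random. In each new round $u=1,\dots,N$, the first $m_u=\lceil X/u\rceil$ points in the ranking each become the center of a request of value $u$. These requests are presented from left to right. We take $d=1$ if $u\le\theta$, and a rational $d\in[u/\theta,\min\{\alpha,2u/\theta\}]$ otherwise.

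Let $\zeta_u$ be the expected load of the top-ranked point after new round $u$, and let $\Gamma_u$ be the expected gain in the first $u$ new rounds. Then $\zeta_0\ge\ln B-3$ and $\zeta_N\le R$. Given the requests up to the end of round $u$, the top-ranked point is uniform among the $m_u$ centers of that round. The expected mass taken in that round is thus at most $m_u(\zeta_u-\zeta_{u-1})$. Since $um_u\le X+u$,
\begin{equation}\label{eq:zeta}
\zeta_u-\zeta_{u-1}\ge\frac{\Gamma_u-\Gamma_{u-1}}{X+u}.
\end{equation}

After round $u$, let $u_r$ be the value of the latest request at the point of rank $r$. These values are deterministic and nonincreasing in $r$. Their sum is
\[
P_u:=m_1+\dots+m_u\le u+XH_X\le u+AX.
\]
We claim that
\begin{equation}\label{eq:gain}
\Gamma_u-2P_u\ge\begin{cases}-50X,&u\le AX,\\-4AX,&u>AX.\end{cases}
\end{equation}
For $u>AX$, the benchmark is at least $2u$, so $\Gamma_u\ge2u-2\tau-2X\ge2P_u-4AX$.

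For $u\le AX$, all new requests have $d\le\max\{1,2AX/\theta\}\le X$. Their spans avoid the span $[-X,X]$ of the short request of round $\tau$. Take the latest request at each point, and discard it if its span meets the span of the latest request at a point ranked earlier. Consider ranks $r'<r$, so that $X\ge2$. If $u_{r'}\le\theta$, both requests have $d=1$ and their spans are disjoint. Otherwise the spans can meet only if the centers are within distance $4u_{r'}/\theta$. This has probability at most
\[
\frac{8u_{r'}}{3\theta(X-1)}\le\frac{6u_{r'}}{\theta X}.
\]
The expected sum of the discarded values is therefore at most $6P_u^2/(\theta X)\le24X$, using $P_u\le2AX$ and $\theta\ge A^2$. The remaining requests and the short request show that the expected benchmark is at least $2\tau+2P_u-48X$. Subtracting the gain of the first stage proves \eqref{eq:gain}.

Put $\omega_u=1/(X+u)$ for $u\le N$, and $\omega_{N+1}=0$. Summing \eqref{eq:zeta} by parts and applying \eqref{eq:gain},
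\[
\zeta_N-\zeta_0\ge2\sum_{u=1}^Nm_u\omega_u+\sum_{u=1}^N(\Gamma_u-2P_u)(\omega_u-\omega_{u+1})
\ge2\sum_{u=1}^Nm_u\omega_u-54 .
\]
Since $m_u\ge\max\{X,u\}/u$,
\[
\sum_{u=1}^Nm_u\omega_u\ge H_N-\sum_{u\ge1}\frac{\min\{X,u\}}{u(X+u)}
\ge H_N-\sum_{u\le X}\frac1X-\sum_{u>X}\frac X{u^2}\ge H_N-2 .
\]
Hence $R\ge\zeta_N\ge2H_N+\ln B-61$. As $\ln B=\ln A-2\ln\ln A-O(1)$, the proof is complete. \qed

\end{document}
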